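\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bj}{\mathbf j}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{The Complete Classification of Subword Complexities\\ of Morphic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Devyatov's conjecture: the subword complexity of every morphic sequence has order $1$, $n$, $n\log\log n$, $n\log n$, or $n^{1+1/k}$ for some $k\in\NN$. In all the superlinear cases the complexity is asymptotically equivalent to a constant multiple of the corresponding function. The class of a given sequence is computable.
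\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet and let $\varphi\colon\Sigma^*\to\Sigma^*$ be a morphism. If $\varphi(a)$ begins with the letter $a$ and $|\varphi^m(a)|\to\infty$, then the words $\varphi^m(a)$ converge to a \emph{pure morphic} sequence $\varphi^\infty(a)$. Its images under \emph{codings}, that is, letter-to-letter morphisms, are the \emph{morphic} sequences. The \emph{subword complexity} $p_\beta(n)$ counts the distinct subwords of length $n$ of a sequence $\beta$.

By a theorem of Pansiot \cite{Pan84}, the complexity of a pure morphic sequence has order $1$, $n$, $n\log\log n$, $n\log n$ or $n^2$. In \cite{Pan85} he obtained the orders $n^{1+1/k}$ by means of codings and asked which orders are possible for morphic sequences. Devyatov \cite{Dev08,Dev18} proved that the complexity of a morphic sequence is either $\Theta(n^{1+1/k})$ or $O(n\log n)$. He conjectured that no orders occur besides those found by Pansiot (see \cite{Dev08} and \cite[Section 2.1]{DLR}). We prove the conjecture in a stronger form.

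\begin{theorem}\label{main}
Let $\beta$ be a morphic sequence. Then either $p_\beta(n)=\Theta(1)$, or $p_\beta(n)=\Theta(n)$, or there is a constant $c>0$ such that one of the following holds:
\[
p_\beta(n)\sim c\,n\log\log n,\qquad p_\beta(n)\sim c\,n\log n,\qquad
p_\beta(n)\sim c\,n^{1+1/k}\ \text{ for some }k\in\NN.
\]
\end{theorem}

All these cases occur, by Pansiot's examples. The linear case cannot be sharpened to an equivalence, since $p_\beta(n)/n$ has no limit for the Thue--Morse sequence \cite{Brl}. To our knowledge, the existence of $c$ is new even for pure morphic sequences.

Henry \cite{Hen} showed that the complexity class of a pure morphic sequence is computable. This also extends.

\begin{theorem}\label{decide}
There is an algorithm which, given a morphism and a coding that generate $\beta$, determines which case of Theorem \ref{main} holds, including the value of $k$.
\end{theorem}

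The difficulty is that a coding can create long periodic subwords, inside which the growth of individual letters is invisible. We first recode $\beta$ so that the only words with arbitrarily high powers are words of zeros, and call the result \emph{reduced}. Then we change the morphism so that each maximal run of zeros evolves as a whole, and call the new presentation \emph{trimmed}. Its fixed point splits into \emph{pieces}. The growing pieces have finitely many growth \emph{types} $m^d\theta^m$, which we list in increasing order as $g_1,\dots,g_r$. These notions are defined in Sections \ref{prelim}--\ref{trimsec}. Put
\[
m_i=m_i(n)=\min\{m\ge1: g_i(m)\ge n\},\qquad D=D(n)=m_1-m_r.
\]
The theorems follow from three propositions, in which $\beta$ is a reduced sequence with a trimmed presentation.

\begin{proposition}\label{exporder}
If $g_1$ is exponential, then $p_\beta(n)=\Theta(n(1+D(n)))$.
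\end{proposition}

\begin{proposition}\label{explimit}
If $g_1$ is exponential and $r\ge2$, then $p_\beta(n)/(nD(n))$ converges.
\end{proposition}

\begin{proposition}\label{poly}
If $g_1(m)=m^k$, then $p_\beta(n)\sim c\,n^{1+1/k}$ for some $c>0$.
\end{proposition}

We do not use Devyatov's theorem, but we borrow from \cite{Dev18} the language of blocks, origins and evolutions, and the idea of obtaining lower bounds from maximal periodic subwords. Counting subwords by the iteration of $\varphi$ at which they arise is the classical method used in \cite{Pan84}.

\section{Preliminaries}\label{prelim}

We write $\NN=\{1,2,\dots\}$. The least period of a nonempty word $Y$ is denoted by $\per Y$; thus $\per Y\le|Y|$. It does not increase on passing to a subword, and two occurrences of $Y$ start at least $\per Y$ positions apart. Each subword of $Y$ of length $\per Y$ is \emph{primitive}, that is, not a proper power. A primitive word $y$ occurs in $y^\infty=yyy\cdots$ only at multiples of $|y|$, and a word commuting with a nonempty power of $y$ is a power of $y$. By the Morse--Hedlund theorem, $p_\beta$ is bounded if $\beta$ is eventually periodic, and $p_\beta(n)>n$ otherwise.

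A \emph{presentation} of $\beta$ consists of nonerasing morphisms $\varphi\colon\Sigma^*\to\Sigma^*$, $\psi\colon\Sigma^*\to\Delta^*$ and a letter $a$ such that $\varphi(a)=a\gamma$ with $\gamma$ nonempty, every letter of $\Sigma$ occurs in $\alpha=\varphi^\infty(a)$, and $\beta=\psi(\alpha)$. Every morphic sequence has a computable presentation in which $\psi$ is a coding \cite[Theorem 7.7.1]{AS}, \cite{CLR}. We write $\psi_m=\psi\varphi^m$, so that $\beta=\psi_m(\alpha)$ for every $m$.

Call $C\subseteq\Sigma$ \emph{closed} if $b\in C$ is equivalent to $\varphi(b)\in C^*$. After replacing $\varphi$ by a power, \textbf{we always assume} the following.
\begin{itemize}
\item[(N1)] For each letter $b$, all the words $\varphi^m(b)$, $m\ge1$, contain the same letters.
\item[(N2)] For each closed set $C$, the map sending $b\notin C$ to the first letter of $\varphi(b)$ outside $C$ is idempotent. The same holds for the last letter.
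\end{itemize}
Indeed, every element of a finite semigroup has an idempotent power. Applied to the Boolean incidence matrix, this gives (N1). Further powers then have the same closed sets, and one of them satisfies (N2). Condition (N2) is a version of the strong 1-periodicity of \cite{Dev18}.

\begin{lemma}\label{growth}
For each nonempty word $w$ there are $c>0$, $\theta\ge1$ and an integer $d\ge0$ such that $|\psi_m(w)|\sim c\,m^d\theta^m$. If $\theta=1$, then $|\psi_m(w)|$ is a polynomial in $m$ for large $m$. The integer $d$ and the algebraic number $\theta$ are computable.
\end{lemma}

\begin{proof}
This is standard; see \cite[Section 2]{CLR}. Draw an edge from $b$ to each letter of $\varphi(b)$ and use induction over the strongly connected components. The vector $x_m$ of the lengths $|\psi_m(b)|$ on one component satisfies $x_{m+1}=Mx_m+y_m$, where $y_m$ comes from lower components. By (N1), $M$ is positive or equals $(0)$. Apply Perron's theorem to $x_m=M^mx_0+\sum_{j<m}M^{m-1-j}y_j$. If $\theta=1$, only the matrices $(0)$ and $(1)$ are involved.
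\end{proof}

The function $m^d\theta^m$ is the \emph{type} of $w$. It is \emph{exponential} if $\theta>1$. Types are ordered by growth. The type of a word is the largest type of its letters, and $\varphi$ preserves types. In particular, the letters of type at most $g$ form a closed set, and $a$ has the largest type. The empty word and the words of type $1$ are \emph{bounded}; other words are \emph{growing}. A letter $c$ is \emph{recurrent} if it occurs in $\varphi(c)$.

\begin{remark}\label{rec}
Let $w$ be a nonempty word.
\begin{enumerate}
\item $\varphi(w)$ contains a recurrent letter of the same type as $w$.
\item Each letter of $\varphi(w)$ occurs in $\varphi(c)$ for some recurrent letter $c$ of $\varphi(w)$.
\item If $w$ is bounded, then $\varphi$ fixes each letter of $\varphi(w)$.
\end{enumerate}
\end{remark}

The first two claims follow from (N1), since every long path in the graph above contains a cycle. The third follows from the second, since a bounded recurrent letter is fixed.

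Let $F$ be the free group on $\Delta$. A subset of $F^N$ is \emph{algebraic} if it is the solution set of a system of group equations. We use the compactness theorem behind Ehrenfeucht's conjecture \cite{AL,Gub}.

\begin{lemma}[Guba \cite{Gub}]\label{noether}
Every system of equations over $F$ in finitely many unknowns is equivalent to a finite subsystem. Hence every nonempty family of algebraic subsets of $F^N$ has a minimal element.
\end{lemma}

The next lemma is needed only for Proposition \ref{explimit}. It is a uniform variant of the density theorems of Bell, Ghioca and Tucker \cite{BGT} and Petsche \cite{Pet}. Let $f_1,f_2\colon F^N\to F^N$ be commuting maps whose coordinates are group words. Write $f^{\bj}=f_1^jf_2^{j'}$ for $\bj=(j,j')$. A \emph{chain} is a sequence in $\NN^2$ that increases strictly in both coordinates.

\begin{lemma}\label{persist}
For each algebraic set $V$ and each $\eta>0$ there are a finite set $Q\subset\NN^2$ and a constant $C$ with the following property. Let $\omega\in F^N$, and suppose that $f^{\bj}(\omega)\in V$ at all points $\bj$ of a chain contained in a square of side $H$. Then for all but $\eta H+C$ of these points there is $\bq\in Q$ such that $f^{\bj+l\bq}(\omega)\in V$ for all $l\ge0$.
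\end{lemma}

\begin{proof}
Let $V$ be a minimal algebraic set for which this fails for some $\eta$. If $f^{\bq}(V)\subseteq V$ for some $\bq\in\NN^2$, then $Q=\{\bq\}$ works. So all the algebraic sets $V_{\bq}=V\cap(f^{\bq})^{-1}(V)$ are smaller than $V$, and the lemma holds for them.

Take an integer $K\ge4/\eta$. For all but $2H/K+1$ points $\bj$ of the chain, the next point is $\bj+\bq$ with $\bq\in[1,K]^2$, and so $f^{\bj}(\omega)\in V_{\bq}$. For each such $\bq$, apply the lemma to $V_{\bq}$ and the corresponding subchain, with $\eta/(2K^2)$ in place of $\eta$. The union of the resulting finite sets works for $V$, a contradiction.
\end{proof}

\section{Blocks}\label{blocks}

From now on $\beta$ is not eventually periodic. A \emph{splitting} is a partition of $\Sigma$ into \emph{null} and \emph{solid} letters such that:
\begin{itemize}
\item the image under $\varphi$ of a null letter consists of null letters;
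\item the image of a solid letter begins and ends with solid letters;
\item $a$ is solid, and $\alpha$ contains infinitely many occurrences of solid letters.
\end{itemize}
For instance, one can declare all letters solid.

Fix a splitting. A \emph{gap} is a maximal nonempty run of null letters in $\alpha$. The gaps and the occurrences of solid letters are the \emph{pieces} of $\alpha$. Since $\alpha=\varphi(\alpha)$, the morphism acts on occurrences. It maps a gap onto a whole gap, and a solid letter onto a concatenation of pieces. Every gap is therefore $\varphi^j(z)$, where $j\ge0$ and $z$ is a gap inside the image of a solid letter. There are finitely many such words $z$. Hence bounded gaps have bounded length, and $|\psi_m(x)|=\Omega(g(m))$ uniformly over all pieces $x$ of type $g$.

Fix a threshold type $g$. Call a piece \emph{small} if its type is at most $g$, and \emph{big} otherwise. A \emph{block} is an occurrence $xwy$ in which the \emph{borders} $x,y$ are big pieces and the \emph{interior} $w$ is a possibly empty concatenation of small pieces. Its \emph{descendant} is the block bordered by the last big piece of $\varphi(x)$ and the first big piece of $\varphi(y)$. An \emph{origin} is a block inside the image of a solid letter. As words, origins are finite in number.

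\begin{lemma}\label{blocklemma}
\begin{enumerate}
\item Every block is an origin or an iterated descendant of an origin.
\item Let $z$ be a concatenation of pieces. If the last big piece $x$ of $\varphi(z)$ is a solid letter, then $\varphi(x)=\xi xu$, where $u$ consists of small pieces. If the first big piece $y$ of $\varphi(z)$ is a solid letter, then $\varphi(y)=vy\zeta$, where $v$ consists of small pieces.
\item Let $xwy$ be the descendant of an origin. Define $u,v$ as above, taking $u$ empty if $x$ is a gap and $v$ empty if $y$ is a gap. The $m$th descendant of $xwy$ has interior
\[
E_m=u\varphi(u)\cdots\varphi^{m-1}(u)\;\varphi^m(w)\;\varphi^{m-1}(v)\cdots\varphi(v)v.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The borders of a block other than an origin lie in the images of two different big pieces. No big piece lies between those two, so they border a block whose descendant is the given one. The right border of this ancestor starts strictly earlier, because $|\varphi(a)|\ge2$. This proves the first claim by induction. The second is (N2) for the closed set of letters of type at most $g$. The third follows by induction on $m$.
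\end{proof}

\begin{corollary}\label{bounded}
There is a computable finite set $U$ of nonempty words fixed by $\varphi$ such that, for each $N$, every sufficiently long bounded subword of $\alpha$ contains $u^N$ for some $u\in U$.
\end{corollary}

\begin{proof}
Declare all letters solid and take $g=1$. The word $\gamma$ is growing, since otherwise $\alpha=a\gamma\varphi(\gamma)^\infty$. So $\alpha$ has infinitely many growing letters, and each bounded subword lies in the interior of a block. By Remark \ref{rec}, $E_m=u\varphi(u)^{m-1}\varphi(w)\varphi(v)^{m-1}v$ for $m\ge1$. Let $U$ consist of the nonempty words among the $\varphi(u)$ and $\varphi(v)$.
\end{proof}

\section{Periodicity properties of morphic sequences}

Call a nonempty word \emph{repeatable} if all its powers occur in $\beta$. The next lemma implies that there are finitely many primitive repeatable words. For pure morphic sequences, see \cite{KS}.

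\begin{lemma}\label{commonperiod}
One can compute $P\in\NN$ such that $y^\infty$ has period $P$ for every repeatable word $y$.
\end{lemma}

\begin{proof}
Let $y$ be repeatable. Since $\beta=\psi_m(\alpha)$, for each $m$ there are arbitrarily long subwords $w$ of $\alpha$ such that $\psi_m(w)$ occurs in $y^\infty$. If for some $m$ all these words $w$ are bounded, then $y^\infty$ is a shift of $\psi(u)^\infty$ for some $u\in U$, by Corollary \ref{bounded}.

Otherwise, by Remark \ref{rec}, there is a growing recurrent letter $c$ such that $\psi_m(c)$ occurs in $y^\infty$ for infinitely many $m$. Write $\varphi(c)=ucv$. If $v$ is nonempty, then $\psi(v)\psi_1(v)\psi_2(v)\cdots$ is a shift of $y^\infty$. If $v$ is empty, then $u$ is not, and the same holds for the reversed words. This gives a finite list of sequences, independent of $y$. Let $P$ be the product of the numbers $|\psi(u)|$, $u\in U$, and of one eventual period of each eventually periodic sequence in the list.

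Up to an initial letter, the listed sequences are morphic: add a letter $s$ with $\varphi(s)=sv$. Eventual periodicity of morphic sequences is decidable, by Durand \cite{Dur} and Mitrofanov \cite{Mit}. When it holds, a period can be found by testing all candidates $xz^\infty$. Each test is effective. Indeed, the prefixes of $xz^\infty$ form a regular language, and the tuple of images of the words $\psi_m(b)$ in its finite syntactic monoid is obtained by iterating a fixed map.
\end{proof}

A sequence over an alphabet with a distinguished letter $0$ is \emph{reduced} if it is not eventually periodic, its first letter is not $0$, and all its repeatable words lie in $0^*$.

\begin{lemma}\label{reduce}
One can compute a reduced morphic sequence $\beta'$ such that $p_\beta(n+P)=p_{\beta'}(n)+O(1)$.
\end{lemma}

\begin{proof}
Put $\beta'_i=0$ if $\beta_i=\beta_{i+P}$. Otherwise let $\beta'_i$ be the word $\beta_i\cdots\beta_{i+P}$, regarded as a new letter.

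To see that $\beta'$ is morphic, start from a presentation in which $\psi$ is a coding. Use the subwords $w=w_0\cdots w_P$ of $\alpha$ as letters, and send $w$ to the list of the first $|\varphi(w_0)|$ subwords of length $P+1$ of $\varphi(w)$. This standard morphism generates the sequence $(\alpha_i\cdots\alpha_{i+P})_{i\ge0}$, of which $\beta'$ is a coding.

Subwords of $\beta$ of length $n+P$ map onto subwords of $\beta'$ of length $n$. The word $0^n$ has at most $|\Delta|^P$ preimages. Any other word has only one: a nonzero letter gives $P+1$ consecutive letters of the preimage, and the rest are recovered one at a time in both directions. This proves the formula, and shows that $\beta'$ is not eventually periodic.

Suppose that $y\notin0^*$ is repeatable in $\beta'$, and let $z$ be the prefix of length $|y|$ of its preimage. Wherever $y^N$ occurs in $\beta'$, the word $z^N$ occurs in $\beta$. So $z^\infty$ has period $P$, which forces $y\in0^*$, a contradiction.

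Finally, replace the first letter of $\beta'$ by a new nonzero letter, using a new initial letter for the morphism. This changes the complexity by at most one and does not affect repeatable words.
\end{proof}

We also have to exclude high powers whose periods vary with their length.

\begin{lemma}\label{dichotomy}
Let $c$ be a recurrent letter that occurs at least twice in $\varphi^2(c)$. Then $\per\psi_m(c)$ is either bounded or $\Omega(|\psi_m(c)|)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of words $z$ that begin with $c$ and are such that $zc$ occurs in some $\varphi^l(c)$. By Lemma \ref{noether}, there is a finite nonempty set $\mathcal R_0\subseteq\mathcal R$ such that any morphism $\Sigma^*\to\Delta^*$ whose values on $\mathcal R_0$ commute also has commuting values on $\mathcal R$. Since $c$ is recurrent, one word $\varphi^K(c)$ contains $zc$ for all $z\in\mathcal R_0$.

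If $\per\psi_{j+K}(c)>|\psi_j(c)|$ for all $j$, the second alternative holds. Otherwise choose $j$ with $q=\per\psi_{j+K}(c)\le|\psi_j(c)|$, and let $y$ be the prefix of $\psi_j(c)$ of length $q$. Then $y$ is primitive, and $\psi_{j+K}(c)$ occurs in $y^\infty$. For $z\in\mathcal R_0$, the word $\psi_j(z)y$ begins with $y$ and occurs in $y^\infty$, so $\psi_j(z)$ is a power of $y$. Hence $\psi_j(z)$ is a power of $y$ for every $z\in\mathcal R$.

The word $\varphi^4(c)$ contains $c$ at least three times. Thus $\varphi^l(c)$ occurs in $\varphi^{l+4}(c)$ between two letters $c$, and so inside a word of $\mathcal R$. Therefore $\per\psi_{j+l}(c)\le q$ for all $l$.
\end{proof}

\begin{corollary}\label{largeperiod}
Let $\beta$ be reduced and let $w$ have exponential type. There is $\kappa>0$ such that $\per Y\ge\kappa|\psi_m(w)|$ whenever $m\ge1$ and a word $Y\notin0^*$ contains $\psi_m(w)$.
\end{corollary}

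\begin{proof}
Let $g$ be the type of $w$. Among the recurrent letters of type $g$ in $\varphi(w)$, choose $c$ for which the set of letters of $\varphi(c)$ is minimal. Write $\varphi(c)=ucv$. Since $|\psi_m(uv)|=|\psi_{m+1}(c)|-|\psi_m(c)|$ and $g$ is exponential, $uv$ has type $g$. So $\varphi(uv)$ contains a recurrent letter $c'$ of type $g$. By (N1) and minimality, $\varphi(c')$ has the same letters as $\varphi(c)$, and in particular contains $c$. By (N1) again, $c$ occurs in $\varphi(uv)$. Thus Lemma \ref{dichotomy} applies to $c$.

The word $Y$ contains $\psi_{m-1}(c)$, which settles the case of large periods. If the periods are bounded, the words $\psi_m(c)$ are subwords of $y^\infty$ for one repeatable word $y$, so they consist of zeros. A word containing both $0^\ell$ and a nonzero letter has least period greater than $\ell$.
\end{proof}

\section{Trimmed presentations}\label{trimsec}

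A presentation with a splitting is \emph{trimmed} if $\psi(b)\in0^*$ for each null letter $b$, and $\psi(b)$ begins and ends with nonzero letters for each solid letter $b$. The same then holds for every $\psi_m$. In particular, $\psi_m$ maps each gap onto a maximal run of zeros of $\beta$.

\begin{lemma}\label{trim}
Every reduced morphic sequence has a computable trimmed presentation.
\end{lemma}

\begin{proof}
Take any presentation and replace $\psi$ by $\psi_1$. By (N1), the condition $\psi_m(b)\in0^*$ is now independent of $m\ge0$. Call $b$ null if it holds, and solid otherwise. The null letters form a closed set. For solid $b$, let $b^-$ and $b^+$ be the first and last solid letters of $\varphi(b)$. Let $l_b$ be the prefix before the former and $r_b$ the suffix after the latter.

We detach the leading and trailing zeros by introducing new null letters $\lambda_b,\rho_b$. Let $\iota(b)=\lambda_bb\rho_b$ for solid $b$, and let $\iota$ fix null letters. Let $\varphi',\psi'$ agree with $\varphi,\psi$ on the old null letters. For solid $b$ put
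\[
\varphi'(\lambda_b)=l_b\lambda_{b^-},\qquad \varphi'(\rho_b)=\rho_{b^+}r_b,
\]
and let $\varphi'(b)$ be the part of $\iota\varphi(b)$ from its first to its last solid letter. Let $\psi'(\lambda_b)$ and $\psi'(\rho_b)$ be the leading and trailing zeros of $\psi(b)$, and let $\psi'(b)$ be the rest. Then $\varphi'\iota=\iota\varphi$ and $\psi'\iota=\psi$. The word $\varphi'(a)$ begins with $a$, and $\psi'\varphi'^m(a)$ is $\psi_m(a)$ without its trailing zeros. These words converge to $\beta$.

It remains to deal with new letters erased by $\psi'$. By (N2), for $m\ge2$ the word $\psi'\varphi'^m(\lambda_b)$ is empty exactly when $l_b$, $l_{b^-}$ and $\psi'(\lambda_{b^-})$ are all empty. This does not depend on $m$, and the same is true for $\rho_b$. Replace $\psi'$ by $\psi'\varphi'^2$ and delete everywhere the letters that it erases. Both morphisms are now nonerasing and still generate $\beta$. Finally, discard unused letters and pass to a power satisfying (N1) and (N2).
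\end{proof}

\textbf{Until the proof of the theorems, $\beta$ is reduced and its presentation is trimmed.} Recall that $g_1,\dots,g_r$ are the types of the growing pieces. The letter $a$ has type $g_r$. Implied constants depend only on the presentation, unless a subscript indicates otherwise, and $n$ is assumed large.

\begin{lemma}\label{pieces}
\begin{enumerate}
\item The number of consecutive bounded pieces in $\alpha$ is bounded.
\item Suppose that $g_1(m)=m^k$. If $b$ is a solid letter of type $g_1$, then all solid letters of $\varphi(b)$ are bounded. In particular, some gap has type $g_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first claim fails, then by Corollary \ref{bounded} all powers of some $u\in U$ occur in concatenations of bounded pieces. Bounded gaps have bounded length, so $u$ contains a solid letter. Then $\psi(u)\notin0^*$ is repeatable, a contradiction.

If the second claim fails, then by Remark \ref{rec} the word $\varphi(b)$ contains a growing recurrent solid letter $c$, necessarily of type $g_1$. Write $\varphi(c)=ucv$. The length $|\psi_m(uv)|=|\psi_{m+1}(c)|-|\psi_m(c)|$ is eventually a polynomial of degree $k-1$. By the minimality of $g_1$, all pieces of $u$ and $v$ are bounded. Then $\varphi^m(c)$ has at least $m$ consecutive bounded pieces, contrary to the first claim.
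\end{proof}

A subword of $\beta$ has \emph{level} $m$ if, for some solid $b$, it has an occurrence in $\psi_m(\varphi(b))$ that crosses the boundary between the images of two pieces of $\varphi(b)$. A word may have several levels. Clearly $O(n)$ words of length $n$ have any given level.

\begin{lemma}\label{levels}
Suppose that $|\psi_M(x)|\ge n$ for all growing pieces $x$. Then all but $O(n)$ subwords of $\beta$ of length $n$ have a level less than $M$.
\end{lemma}

\begin{proof}
Write $\beta$ as the concatenation of the $\psi_M$-images of the pieces. A subword that meets several of them has the form $\lambda\psi_M(w)\rho$, where $\lambda$ is a suffix of one image, $\rho$ is a prefix of another, and $w$ consists of bounded pieces. By Lemma \ref{pieces}, there are $O(1)$ choices for $w$. Given their lengths, there are $O(1)$ choices for $\lambda$ and $\rho$, since all gaps produce only zeros. This accounts for $O(n)$ words.

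For any other subword, take the least $l\le M$ such that it occurs in $\psi_l(x)$ for some piece $x$. If $x$ is a gap, the word is $0^n$. Otherwise $l\ge1$, since $n$ is large, and the word has level $l-1$.
\end{proof}

\section{Exponential evolutions}\label{evol}

In this section $g_1$ is exponential. Writing $g_i(m)=m^{d_i}\theta_i^m$, we have
\begin{equation}\label{mi}
m_i(n)=\frac{\log n-d_i\log\log n}{\log\theta_i}+O(1),\qquad \sum_{m\le m_i}g_i(m)=O(n).
\end{equation}

An \emph{evolution} $e$ is specified by an \emph{index} $i<r$ and an origin for the threshold $g_i$, regarded as a word. There are finitely many evolutions. With the notation of Lemma \ref{blocklemma}, put $W_m=\psi(\bar xE_m\bar y)$. Here $\bar x=x$ if $x$ is solid, $\bar x$ is empty if $x$ is a gap, and $\bar y$ is defined likewise. Define a left-infinite word $L$ and a right-infinite word $R$ by
\[
L=\begin{cases}\cdots\psi_2(\xi)\psi_1(\xi)\psi(\xi),&x\text{ solid},\\ \cdots000,&x\text{ a gap},\end{cases}
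\qquad
R=\begin{cases}\psi(\zeta)\psi_1(\zeta)\psi_2(\zeta)\cdots,&y\text{ solid},\\ 000\cdots,&y\text{ a gap}.\end{cases}
\]
If $x$ is solid, then $\xi u$ has the same exponential type as $x$. As $u$ is small, $\xi$ has this type too. Similarly, $\zeta$ has the type of $y$. In all cases,
\begin{equation}\label{flanks}
\psi_m(xwy)=(\text{a suffix of }L)\;W_m\;(\text{a prefix of }R),
\end{equation}
where the suffix and the prefix have length $\Omega(g_{i+1}(m))$. Also $|W_m|=O(g_i(m))$.

Call $e$ \emph{growing} if $uwv$ is growing. If it is not, then $u$ and $v$ are empty by Lemma \ref{pieces}, and $W_m$ does not depend on $m\ge1$. If it is, then $W_m$ begins and ends with nonzero letters for $m\ge1$, and Lemma \ref{growth} gives
\begin{equation}\label{Wlength}
|W_m|\sim c\,m^d\theta^m\qquad(c>0,\ \theta>1).
\end{equation}
In particular, $|W_m|$ is eventually strictly increasing.

\begin{lemma}\label{exists}
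For each $i<r$ there is a growing evolution of index $i$.
\end{lemma}

\begin{proof}
The word $\gamma$ has the same exponential type $g_r$ as $a$. So $\alpha$ begins with a big piece and contains infinitely many big pieces. A piece of type $g_1$ therefore lies in the interior of a block. The origin of that block defines a growing evolution.
\end{proof}

Fix $0<\delta\le1/4$. For an evolution $e$ of index $i$, put
\[
I_e=[m_{i+1}+C,\ m_i-C]\cap\ZZ.
\]
Here $C=C(\delta)$ is so large that, for $m\in I_e$, we have $|W_m|\le\delta n$, and the suffix and the prefix in \eqref{flanks} have length at least $n$.

By a \emph{pair} we mean $(e,m)$ with $e$ growing and $m\in I_e$. There are $O(D)$ pairs. A \emph{window} of the pair $(e,m)$ is a factorized word $\lambda W_m\rho$ of length $n$, where $\lambda$ is a suffix of $L$ and $\rho$ is a prefix of $R$. It is \emph{central} if $|\lambda|,|\rho|\ge\delta n$. A pair has at most $n$ windows, of which at least $(1-3\delta)n-1$ are central.

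\begin{lemma}\label{cover}
Every window is a subword of $\beta$. All but $O_\delta(n)$ subwords of $\beta$ of length $n$ are windows.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{flanks}. Lemma \ref{levels} applies with $M=m_1+O(1)$, and each level of a word of length $n$ is at least $m_r-O(1)$. After discarding $O_\delta(1)$ levels, it remains to consider a word of level $m+1$, where $m_{i+1}+C\le m\le m_i-C$ for some $i<r$. Use the threshold $g_i$. The word occurs in $\psi_{m+1}(\varphi(b))$ across the image of a boundary between two pieces of $\varphi(b)$.

If all pieces of $\varphi(b)$ on one side of this boundary are small, there are $O(g_i(m))$ possible occurrences. Otherwise the boundary lies between the borders of an origin. By \eqref{flanks}, our word then occurs in the corresponding $LW_mR$ across a point of $W_m$, possibly an endpoint.

The nongrowing evolutions contribute $O(n)$ words in total, since for them $LW_mR$ does not depend on $m$. For a growing evolution, the occurrence either is a window or has an end inside $W_m$. The latter leaves $O(g_i(m))$ possibilities. Summing the exceptions over $m$ gives $O(n)$, by \eqref{mi}.
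\end{proof}

We now study repetitions among windows. A \emph{coincidence} is an equality of words $\lambda W_m\rho=\lambda'W'_{m'}\rho'$ between central windows of pairs $(e,m)$ and $(e',m')$. Primes refer to $e'$. Its \emph{offset} is $(\sigma,\tau)=(\lambda'^{-1}\lambda,\rho\rho'^{-1})\in F^2$. Each of $\sigma,\tau$ is a word or the inverse of a word, and
\begin{equation}\label{offset}
W'_{m'}=\sigma W_m\tau\quad\text{in }F.
\end{equation}

\begin{lemma}\label{offsets}
For a given $n$, coincidences have only $O_\delta(1)$ different offsets.
\end{lemma}

\begin{proof}
Fix $e,e'$. By symmetry it suffices to count the values of $\sigma$ with $|\lambda|>|\lambda'|$. Then $\sigma$ is a suffix of $L$, so it is determined by its length.

Let $Y$ consist of the last $\lfloor\delta n\rfloor$ letters of $L'$ followed by the first letter of $W'_{m'}$, which is nonzero. There are at most $|\Delta|$ such words $Y$. We have $\per Y=\Omega(\delta n)$. This is clear if $L'=\cdots000$. Otherwise $Y$ contains a word $\psi_j(\xi')$ of length $\Omega(\delta n)$, and Corollary \ref{largeperiod} applies. Thus $Y$ has $O(1/\delta)$ occurrences within the last $n$ letters of $L$. One of them ends at the first letter of $\sigma$.
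\end{proof}

This suffices for the order of growth. For the limit we need one more lemma. Fix growing evolutions $e,e'$. A solution $(m,m')$ of \eqref{offset} is \emph{persistent with step} $(q,q')\in\NN^2$ if $(m+lq,m'+lq')$ is a solution for all $l\ge0$, with the same $\sigma,\tau$.

\begin{lemma}\label{line}
\begin{enumerate}
\item All persistent solutions lie on one line $\Lambda_{ee'}$, independent of $\sigma,\tau$, and their steps are parallel to it. For $e=e'$ this line is the diagonal.
\item Fix a progression $(m+lq,m'+lq')_{l\ge0}$ with $q,q'\in\NN$. Among the $(\sigma,\tau)\in F^2$ that satisfy \eqref{offset} at all its sufficiently distant points, at most one has $\sigma\in\Delta^*$, and at most one has $\sigma^{-1}\in\Delta^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a persistent solution, $|W'_{m'+lq'}|-|W_{m+lq}|$ is constant, so the ratio of these lengths tends to $1$. By \eqref{Wlength}, this gives $\theta^q=\theta'^{q'}$, $d=d'$ and $cq^d\theta^m=c'q'^d\theta'^{m'}$. Hence
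\[
c\,\theta^m(\log\theta)^{-d}=c'\,\theta'^{m'}(\log\theta')^{-d}.
\]
Taking logarithms gives the line.

Suppose that $(\sigma,\tau)$ and $(\tilde\sigma,\tilde\tau)$ both work, with $\sigma,\tilde\sigma\in\Delta^*$ and $|\sigma|\le|\tilde\sigma|$. At a distant point $(j,j')$ of the progression, $W'_{j'}$ begins with both $\sigma W$ and $\tilde\sigma W$, where $W$ is $W_j$ without a suffix of fixed length. So $\tilde\sigma=\sigma z$ for a word $z$, and $W$ is a prefix of $zW$. If $z$ were nonempty, it would be repeatable and begin with a nonzero letter. Hence $\tilde\sigma=\sigma$, and then $\tilde\tau=\tau$. For inverses of words, exchange $e$ and $e'$.
\end{proof}

\section{Subword complexity}

\begin{proof}[Proof of Proposition \ref{exporder}]
Take $\delta=1/4$. The upper bound follows from Lemma \ref{cover}.

For each $i<r$, choose a growing evolution of index $i$ by Lemma \ref{exists}. Each of its central windows coincides with only $O(1)$ of its central windows. Indeed, there are $O(1)$ offsets by Lemma \ref{offsets}, and the offset determines $|\lambda'|$ and $|W_{m'}|$, hence $m'$. Therefore
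\[
m_i-m_{i+1}-2C=O(p_\beta(n)/n).
\]
Sum over $i$ and use $p_\beta(n)>n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{explimit}]
Since $r\ge2$, formula \eqref{mi} shows that $D$ is equivalent to a positive multiple of $\log n$ or of $\log\log n$. Fix $0<\delta\le1/4$.

\emph{Most coincidences persist.} Fix $e,e'$. Add letters $s,t$ and extend the morphisms by
\[
\varphi(s)=su,\quad\varphi(t)=vt,\quad\psi(s)=\psi(\bar x),\quad\psi(t)=\psi(\bar y).
\]
Then $W_m=\psi\varphi^m(swt)$. Make a second such extension for $e'$. Consider tuples $(\chi,\chi',\sigma,\tau)$, where $\chi,\chi'$ are morphisms from $(\Sigma\cup\{s,t\})^*$ to $F$ and $\sigma,\tau\in F$. They form a space $F^N$. Let $f_1$ precompose $\chi$ with the first extension of $\varphi$, and let $f_2$ precompose $\chi'$ with the second. Let $V$ be given by $\chi'(sw't)=\sigma\chi(swt)\tau$. Then \eqref{offset} says that $f^{(m,m')}(\omega)\in V$, where $\omega$ consists of the two extensions of $\psi$ and the offset.

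A fixed offset fixes $|W'_{m'}|-|W_m|$, so its solutions in $I_e\times I_{e'}$ form a chain in a square of side $D$. Let $K=K(\delta)$ bound the number of offsets in Lemma \ref{offsets}, and apply Lemma \ref{persist} with $\eta=\delta/K$. We obtain a finite set of steps, independent of $n$. Call a pair $(e,m)$ \emph{good} if each of its coincidences, with any pair $(e',m')$, is persistent with a step from this set. All but $O(\delta D)+O_\delta(1)$ pairs are good.

\emph{Persistent coincidences are exact.} For each $e,e'$, take a common multiple $\bq$ of the steps in our set that are parallel to $\Lambda_{ee'}$, if there are any. The integer points of $\Lambda_{ee'}$ fall into finitely many \emph{classes} modulo $\bq$. By Lemma \ref{line}, at most two offsets satisfy \eqref{offset} at all distant points of a given class. Call the class \emph{exact} if one of these offsets also satisfies
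\begin{equation}\label{exact}
L=L'\sigma,\qquad R=\tau R'.
\end{equation}
Here multiplication by the inverse of a word means cancelling that word.

In a coincidence, the two sides of each equality in \eqref{exact} agree on at least $\delta n$ letters. Only finitely many offsets are now involved, independently of $n$. So for large $n$, every coincidence of a good pair satisfies \eqref{exact}, and $(m,m')$ lies in an exact class. Conversely, let $(m,m')\in I_e\times I_{e'}$ lie in an exact class. By \eqref{offset} and \eqref{exact}, all but $O_\delta(1)$ windows of $(e,m)$ are then equal to windows of $(e',m')$.

\emph{Counting.} Order the growing evolutions. Call a pair $(e,m)$ \emph{redundant} if there is a pair $(e',m')$ with $e'<e$ such that $(m,m')$ lies in an exact class for $e,e'$. Let $N_\delta(n)$ be the number of nonredundant pairs. By Lemma \ref{cover},
\[
p_\beta(n)\le nN_\delta(n)+O_\delta(n).
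\]
The central windows of good nonredundant pairs are distinct words. Indeed, a coincidence between different evolutions would make the later pair redundant. Within one evolution, Lemma \ref{line} gives $m=m'$ and then $(\sigma,\tau)=(1,1)$, so the two windows are the same. Hence
\[
p_\beta(n)\ge\bigl((1-3\delta)n-1\bigr)\bigl(N_\delta(n)-O(\delta D)-O_\delta(1)\bigr).
\]
As $N_\delta(n)=O(D)$, the two bounds give
\begin{equation}\label{approx}
\limsup_{n\to\infty}\left|\frac{p_\beta(n)}{nD}-\frac{N_\delta(n)}{D}\right|=O(\delta).
\end{equation}

Fix $e$ and the residue of $m$ modulo a suitable integer depending on $\delta$. Each exact class makes redundant either no such $m$, or those in the preimage of an interval $I_{e'}$ under a fixed affine map. By \eqref{mi}, all endpoints involved have the form $A\log n+B\log\log n+O_\delta(1)$. Any two of them either stay within bounded distance or are eventually in a fixed order. So $N_\delta(n)$ has the same form. Since it is $O(D)$, the ratio $N_\delta(n)/D$ converges. By \eqref{approx}, the upper and lower limits of $p_\beta(n)/(nD)$ differ by $O(\delta)$. Let $\delta\to0$.
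\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Put $T=n^{1/k}$.

\emph{The order of growth.} Lemma \ref{levels} applies with $M=O(T)$, so $p_\beta(n)=O(nT)$. By Lemma \ref{pieces}, some gap $z$ has type $m^k$. The words $\psi_m(z)$ provide maximal runs of zeros with $\Omega(T)$ different lengths in $(n/2,3n/4]$. These runs are disjoint, so all but one start after position $n/2$. Each of those lies, together with its two nonzero neighbours, in $\Omega(n)$ occurrences of length $n$. A word of length $n$ has at most one maximal run longer than $n/2$, so all the resulting words differ. Thus $p_\beta(n)=\Theta(nT)$.

It remains to show that $p_\beta(n)/(nT)$ converges. Fix $\delta>0$ and use the threshold $g_1$.

\emph{Finitely many models.} Let $K=K(\delta)$ be a large integer. For a solid letter $b$, cut $\varphi(b)=w_1w_2$ between two pieces. Let $w$ be the maximal concatenation of small pieces around the cut in $\varphi^{K+1}(w_1)\varphi^{K+1}(w_2)$. For $m\ge\delta T$, we describe what follows $\psi_m(w)$ by a word $R$ independent of $m$.

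If $w_2$ has no big piece, let $R$ be empty. Otherwise let $y$ be the first big piece of $\varphi(w_2)$. If $y$ is solid, write $\varphi(y)=vy\zeta$ as in Lemma \ref{blocklemma}.
\begin{itemize}
\item If $y$ is a gap, or $y$ is solid and $v$ is empty, let $R=\lim_m\psi_m(y)$. Then $\psi_m(w)$ is followed by a prefix of $R$ of length $\Omega(m^{k+1})$, which exceeds $n$.
\item If $v$ is nonempty, let $R$ be empty. The word $v$ is growing by Lemma \ref{pieces}. The part of $w$ after the cut ends with $\varphi^{K-1}(v)\cdots\varphi(v)v$, whose $\psi_m$-image has length $\Omega(Km^k)$. We choose $K$ so that this exceeds $n$.
\end{itemize}
Define $L$ symmetrically. We obtain finitely many \emph{models} $(L,w,R)$. For $m\ge\delta T$, every subword of length $n$ of $L\psi_m(w)R$ that meets $\psi_m(w)$ occurs in $\beta$. Conversely, every word of length $n$ and level $m+K+1$ occurs in some $L\psi_m(w)R$ across the cut.

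By Lemma \ref{pieces}, the growing pieces of $\varphi(w)$ are gaps. So for large $m$,
\[
\psi_m(w)=x_00^{f_1(m)}x_1\cdots0^{f_s(m)}x_s,
\]
where the words $x_l$ are fixed and the $f_l$ are polynomials of degree $k$. Call the displayed runs \emph{marked}. Any letter adjacent to a marked run is nonzero. An occurrence contains a run \emph{completely} if it also contains a letter on each side of it.

An occurrence across the cut that contains no marked run completely meets at most one of the fixed words separated by the marked runs in $L\psi_m(w)R$. Such occurrences give $O_\delta(n)$ words over all $m$. Let $S(n)$ be the set of words of length $n$ given by occurrences that do contain a marked run completely, over all models and all $m\ge\delta T$. Counting the lower levels separately, we get
\begin{equation}\label{Sn}
|S(n)|\le p_\beta(n)\le|S(n)|+O(\delta nT)+O_\delta(n).
\end{equation}
It suffices to prove that $|S(n)|/(nT)$ converges for each $\delta$. Only values $m=O_\delta(T)$ contribute to $S(n)$.

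\emph{Signatures.} A \emph{family} is specified by a model and the numbers $i\le j$ of the first and last completely contained marked runs. Its words have the form
\[
\lambda Z_m\rho,\qquad Z_m=0^{f_i(m)}x_i\cdots x_{j-1}0^{f_j(m)}.
\]
Here $\lambda$ is a nonempty suffix of a fixed word $L^*$. If $i=1$, then $L^*=Lx_0$. If $i>1$, then $L^*=\cdots000x_{i-1}$, and we require $|\lambda|\le f_{i-1}(m)+|x_{i-1}|$. Symmetrically, $\rho$ is a nonempty prefix of a fixed word $R^*$. Families with $L^*$ or $R^*$ finite give $O_\delta(T)$ words, and we ignore them. For the others, the \emph{signature} $(L^*,R^*,Z_m,|\lambda|)$ determines the word.

Conversely, the word determines the signature once $O_\delta(n)$ signatures are deleted. To see this, choose $\kappa=\kappa(\delta)>0$ such that all marked runs have length at least $\kappa n$. The last $n$ letters of the words $L^*$ and the first $n$ letters of the words $R^*$ completely contain only $O_\delta(1)$ maximal runs of zeros of length at least $\kappa n$. Delete the signatures coming from the $O_\delta(1)$ values of $m$ for which a marked run has the length of one of these. If now $\lambda Z_m\rho=\lambda'Z'_{m'}\rho'$, no marked run of $Z_m$ can lie in $\lambda'$ or $\rho'$. So $Z_m$ lies inside $Z'_{m'}$, and by symmetry the factorizations agree. Finally, delete the $O_\delta(T)$ signatures in which $\lambda$ or $\rho$ is too short to distinguish the finitely many different words $L^*$ or $R^*$.

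\emph{Counting signatures.} By inclusion--exclusion, it suffices to show that the number of signatures common to a given nonempty set of families, divided by $nT$, converges. We may assume that these families share $L^*$ and $R^*$. Let $m$ be the parameter of the first family and $m'$ that of another.

For large parameters, $Z_m=Z'_{m'}$ means that the fixed words agree and that $f(m)=\tilde f(m')$ for each two corresponding marked runs. Taking $k$th roots in one such equation gives $m'=Am+B+o(1)$, with constants $A>0$ and $B$. If $A$ is irrational, the possible $m$ have density zero, by the equidistribution of $Am$ modulo $1$. If $A$ is rational, then $m'=Am+B$ for all large solutions. Each equation then either holds identically or has finitely many solutions, so the possible $m$ form an eventually periodic set. Consequently, the set of $m$ for which $Z_m$ belongs to all the given families has a natural density $\mu$.

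For such $m=tT$, the conditions $m\ge\delta T$ and $m'\ge\delta T$ amount to $t\ge t_0+o(1)$, with a constant $t_0$. The admissible values of $|\lambda|$ are defined by finitely many upper and lower bounds of the form $(A'+B't^k)n+o(n)$. Their number is therefore $n\Phi(t)+o(n)$, uniformly for $m=O_\delta(T)$, where $\Phi$ is continuous and vanishes for large $t$. Summing over $m$ gives
\[
\Bigl(\mu\int_{t_0}^\infty\Phi(t)\,dt+o(1)\Bigr)nT.
\]
So $|S(n)|/(nT)$ converges. Let $\delta\to0$ in \eqref{Sn}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{decide}]
If $\beta$ is eventually periodic, its complexity is bounded. Otherwise Lemmas \ref{reduce} and \ref{trim} replace it by a reduced sequence with a trimmed presentation, without affecting the asymptotics in question. Write $g_i(m)=m^{d_i}\theta_i^m$. Propositions \ref{exporder}--\ref{poly} and formula \eqref{mi} give the following exhaustive list, with $c>0$:
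\[
\begin{array}{ll}
\theta_1=1: & p_\beta(n)\sim c\,n^{1+1/d_1},\\[2pt]
1<\theta_1<\theta_r: & p_\beta(n)\sim c\,n\log n,\\[2pt]
1<\theta_1=\theta_r,\ d_1<d_r:\quad & p_\beta(n)\sim c\,n\log\log n,\\[2pt]
1<\theta_1,\ r=1: & p_\beta(n)=\Theta(n).
\end{array}
\]
Eventual periodicity is decidable \cite{Dur,Mit}, and both reductions are effective. The $g_i$ are the growing types among the solid letters and the gaps inside their images. They can be computed and compared by Lemma \ref{growth}.
\end{proof}

\section{An Example}

Let $\varphi(a)=aabca$, $\varphi(b)=bb$, $\varphi(c)=ccc$. The letters $a,b,c$ have types $m3^m$, $2^m$, $3^m$, so $\alpha=\varphi^\infty(a)$ has complexity $\Theta(n\log n)$ by \cite{Pan84}. Let $\psi(a)=1$ and $\psi(b)=\psi(c)=0$. Every sufficiently long subword of $\beta=\psi(\alpha)$ contains a run of zeros of any prescribed length, so $\beta$ is reduced. The presentation is trimmed, with $a$ solid and $b,c$ null.

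The gaps are the words $\varphi^j(bc)$, of type $3^m$. The type $2^m$ has disappeared, and we have $g_1=3^m$, $g_2=m3^m$. The origins are $aa$ and $abca$, and only the second gives a growing evolution. Hence no pair is redundant, $N_\delta(n)=D(n)+O_\delta(1)$, and \eqref{approx} yields
\[
p_\beta(n)\sim\frac{n\log\log n}{\log3}.
\]
If we take $\varphi(a)=abca$ instead, $\alpha$ still has complexity $\Theta(n\log n)$. But now $a$ has type $3^m$, so $r=1$ and $p_\beta(n)=\Theta(n)$.

\end{document}
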